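\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\les}{\lessapprox}
\newcommand{\ges}{\gtrapprox}

\begin{document}
\title{An elementary proof of the $L^2$ estimate for quadratic images of product Frostman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu$ be the law of $f(x,y,z)$, where $f$ is a non-degenerate real
quadratic polynomial and $x,y,z$ are sampled independently from an
$\alpha$-Frostman measure on $[0,1]$, with $0<\alpha<1$. Liao, Pham, and Shen
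showed that the mollification of $\nu$ at scale $\delta$ satisfies
\[
 \|\varphi_\delta*\nu\|_{L^2(\R)}^2\lesssim\delta^{\alpha+\varepsilon-1}
\]
for some $\varepsilon>0$. Their proof depends on incidence estimates from the
theory of Furstenberg sets. We give a short proof that uses no incidence,
projection, or sum-product theorem, and no inequality beyond those of
Cauchy--Schwarz and Jensen. The power saving comes from the fact that the
mediant of two fractions lies between them.
\end{abstract}
\tableofcontents

\section{Introduction}

A polynomial that mixes addition and multiplication is expected to enlarge
fractal subsets of the line. The basic result of this kind is Bourgain's
discretized sum-product theorem \cite{B03}, which was conjectured by Katz and
Tao \cite{KT} in connection with the Falconer distance problem. For quadratic
polynomials in three variables, the relevant class is the following.

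\begin{definition}
A quadratic polynomial $f\in\R[x,y,z]$ is \emph{non-degenerate} if none of
$f_x,f_y,f_z$ vanishes identically and $f$ cannot be written as
$P_0(P_1(x)+P_2(y)+P_3(z))$ with polynomials $P_i$ in one variable.
\end{definition}

For such $f$, Koh, Pham, and Shen \cite{KPS} proved that $f(A,A,A)$ has
positive Lebesgue measure whenever $A$ is compact and $\dim_{\mathrm H}A>2/3$.
Li, Pham, Pham, and Shen \cite{LPPS} obtained the bound
$\min\{\frac32\dim_{\mathrm H}A,1\}$ for the dimension of the image, for a
general class of real analytic functions. These results measure the size of the
image set. Liao, Pham, and Shen \cite{LPS} asked instead how the image of a
given product measure is distributed.

\begin{definition}
A probability measure $\mu$ on $\R$ is \emph{$\alpha$-Frostman with constant
$C_\mu$} if $\mu(B(x,r))\le C_\mu r^\alpha$ for all $x\in\R$ and $r>0$.
\end{definition}

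Fix a Schwartz function $\varphi\ge0$ of integral one, and write
$\varphi_\delta(t):=\delta^{-1}\varphi(t/\delta)$. The aim of this paper is a
new proof of the main theorem of \cite{LPS}.

\begin{theorem}[Liao--Pham--Shen]\label{thm:main}
For each $0<\alpha<1$ there is $\varepsilon=\varepsilon(\alpha)>0$ with the
following property. Let $f$ be a non-degenerate quadratic polynomial, let $\mu$
be an $\alpha$-Frostman probability measure on $[0,1]$ with constant $C_\mu$,
and let $\nu:=f_\#(\mu^{\otimes3})$. Then
\[
 \|\varphi_\delta*\nu\|_{L^2(\R)}^2\le C\delta^{\alpha+\varepsilon-1}
 \qquad(0<\delta\le\delta_0),
\]
where $C=C(f,\varphi)$ and $\delta_0=\delta_0(\alpha,f,C_\mu)>0$.
\end{theorem}

The proof in \cite{LPS} applies an incidence theorem of Demeter and O'Regan
\cite{DO}, which is itself derived from a two-ends Furstenberg set estimate of
Wang and Wu. Meeting its hypotheses takes two regularization lemmas and a
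decomposition of $\mu$, and the region where $\nabla f$ is small needs its own
case analysis. The proof below has none of these steps and quotes no result
from the literature. It is effective, but we do not compute $\varepsilon$,
whereas an explicit value can be read off from the argument in \cite{LPS}.

\paragraph{Main ideas and novelties.}
If the theorem fails, then a large part of $\nu$ is carried by about
$\delta^{-\alpha}$ intervals of length $\delta$. Any three slices
$f(x_i,\cdot,\cdot)$ of a quadratic satisfy an affine relation. This forces many
of the intervals to form a set with small iterated sumsets. After fixing $z$,
we find that a function $axy+g_1(x)+g_2(y)$ often takes values in that set.

To rule this out, we pass by dependent random choice to a product $X\times Y$,
and consider the slopes $(x-x')/(y-y')$ that it determines. We show that the
mediant of any two slopes is close to a proportion about $\delta^\alpha$ of all
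slopes. Applied to two consecutive slopes, this says that the set of slopes has
no gaps much longer than $\delta$. Hence there are about $\delta^{-1}$ disjoint
intervals, each holding a proportion about $\delta^\alpha$ of the slopes. This
is impossible for $\alpha<1$.

The ingredients have well-known sources. The closest earlier argument is that
of Guth, Katz, and Zahl \cite{GKZ}, which builds on \cite{BKT,Garaev}. From it
we take the search for a gap in a ratio set, the cutoff on denominators, and
the localized bound for sumsets. Adding vectors of consecutive slopes is an
idea of Solymosi \cite{Sol}, and the use of three slices goes back to Bourgain
\cite{B99,B10}. The Jacobian $J$ in Section~\ref{sec:main}, and its use on two
convex regions, come from \cite{LPS}. The two lemmas in
Section~\ref{sec:lemmas} are versions of standard tools and are credited there.
What appears to be new is the combination of mediants with dependent random
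choice, and the reduction of Theorem~\ref{thm:main} to it.

\paragraph{Structure of the paper.}
The sum-product estimate is stated and proved in Section~\ref{sec:sp}.
Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:main}.
Section~\ref{sec:remark} points out where the real line is essential.

\paragraph{Notation.}
Throughout, $\varepsilon$ is small in terms of $\alpha$, and $\delta$ is small
in terms of $\alpha$, $\varepsilon$, and $f$ (in Section~\ref{sec:sp}, the
coefficient $a$ replaces $f$). We write $P\les Q$ if $P\le\delta^{-\eta}Q$ for
some $\eta>0$ that depends only on $\alpha$ and $\varepsilon$ and tends to $0$
with $\varepsilon$. The exponent $\eta$ may change at each occurrence. In a
lemma, the exponents in the conclusion depend on those in the hypotheses. Thus
fixed constants and $\log(1/\delta)$ are $\les1$, and any quantity that is
$\ges1$ may be assumed to exceed $2\delta$. Constants implied by $\lesssim$ may
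depend on $f$ and $\varphi$.

We write $|I|$ for the length of an interval, $\#S$ for the cardinality of a
set, and $kS:=S+\dots+S$ ($k$ terms). Finally, we put
\[
 N:=\delta^{-\alpha},\qquad A:=\delta\Z\cap[0,1],
\]
and $\sigma$ always denotes a probability measure on $A$ such that
\begin{equation}\label{eq:frostman}
 \sigma(I)\le\delta^{-\varepsilon}(|I|+\delta)^\alpha
 \qquad\text{for every interval }I.
\end{equation}

\section{A sum-product estimate on dense subsets of Cartesian products}
\label{sec:sp}

The following theorem is the source of the power saving.

\begin{theorem}\label{thm:sp}
For each $0<\alpha<1$ there is $\varepsilon>0$ such that the following holds
for all $a\ne0$ and $0<\delta\le\delta_0(\alpha,a)$. Let $\sigma$ satisfy
\eqref{eq:frostman}, and let $S\subset\Z$ satisfy
\begin{equation}\label{eq:sparse}
 \#\bigl((4S-4S)\cap I\bigr)\le\delta^{-\varepsilon}(|I|+1)^\alpha
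 \qquad\text{for every interval }I.
\end{equation}
Let $g(x,y)=axy+g_1(x)+g_2(y)$, where $g_1,g_2$ are arbitrary real functions.
Then
\[
 G:=\{(x,y)\in A^2:\lfloor g(x,y)/\delta\rfloor\in S\}
\]
satisfies $\sigma^{\otimes2}(G)\le\delta^\varepsilon$.
\end{theorem}

\begin{remark}[Comparison with other short proofs of sum-product estimates]
The argument of \cite{GKZ} treats full product sets. It separates a dense case
from a gap case, and uses uniform subsets and Pl\"unnecke's inequality.
O'Regan, Shmerkin, and Wang \cite{OSW} give a short proof of Bourgain's
projection theorem \cite{B10}, which does handle dense subsets. It combines the
projection theorems of Marstrand and Kaufman, an Edgar--Miller elimination
argument, and the Pl\"unnecke--Ruzsa and Balog--Szemer\'edi--Gowers theorems,
and it works under much weaker non-concentration hypotheses than ours. In
Theorem~\ref{thm:sp} the same exponent $\alpha$ appears in \eqref{eq:frostman}
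and \eqref{eq:sparse}, and this allows a single count to do all the work.
\end{remark}

\subsection{Two combinatorial lemmas}\label{sec:lemmas}

We regard a set $G\subset U\times V$ as a bipartite graph. The first lemma is a
two-sided form of dependent random choice, of the kind introduced in
\cite{AKS,KS}; see the survey \cite{FS}.

\begin{lemma}\label{lem:drc}
Let $(U,\pi_U)$ and $(V,\pi_V)$ be probability spaces with at most
$\delta^{-2}$ points each, and let $G\subset U\times V$ have product measure
$\ges1$. Then there are nonempty sets $X\subset U$ and $Y\subset V$ such that,
for any four points of either set (repetitions allowed), their common
neighbours in the other set have measure $\ges1$. In particular,
$\pi_U(X),\pi_V(Y)\ges1$.
\end{lemma}

\begin{proof}
Suppose that $G$ has measure at least $\delta^\eta$. Put
$k:=\lceil\eta^{-1/2}\rceil$ and $\tau:=\delta^{\eta k+9/k}$, so that
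$\tau\ges1$. Write $\mathcal N(Q)$ for the set of common neighbours of a list
$Q$ of points. Sample $u_1,\dots,u_k\in U$ and $v_1,\dots,v_k\in V$
independently, and set
\[
 X:=\mathcal N(v_1,\dots,v_k),\qquad Y:=\mathcal N(u_1,\dots,u_k).
\]
Let $\mathcal K$ be the event that $(u_i,v_j)\in G$ for all $i,j$. On
$\mathcal K$ we have $u_i\in X$ and $v_j\in Y$. Two applications of Jensen's
inequality give
\[
 \mathbb P(\mathcal K)=\mathbb E\bigl[\pi_V(Y)^k\bigr]
 \ge\bigl(\mathbb E\,\pi_V(Y)\bigr)^k
 =\Bigl(\int\pi_U(\mathcal N(v))^k\,d\pi_V(v)\Bigr)^k
 \ge\delta^{\eta k^2}.
\]
Call $Q\in U^4$ \emph{bad} if $Q\in X^4$ and $\pi_V(\mathcal N(Q)\cap Y)<\tau$,
and define bad quadruples in $V^4$ symmetrically. Fix $Q\in U^4$ and condition
on $u_1,\dots,u_k$. This determines the set $Z:=\mathcal N(Q)\cap Y$. If
$\mathcal K$ occurs and $Q$ is bad, then $\pi_V(Z)<\tau$ and every $v_j$ lies in
$Z$. This has probability at most $\tau^k$. The same bound holds for
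$Q\in V^4$. Hence the probability that $\mathcal K$ occurs and some quadruple is
bad is at most
\[
 2\delta^{-8}\tau^k=2\delta\cdot\delta^{\eta k^2}<\mathbb P(\mathcal K).
\]
Any outcome in $\mathcal K$ without bad quadruples gives the required sets.
\end{proof}

The second lemma will be used in Section~\ref{sec:main} to verify
\eqref{eq:sparse}. It is a weak form of the Balog--Szemer\'edi--Gowers theorem
\cite{BS,Gowers} combined with Pl\"unnecke's inequality. We prove it by the
usual counting of paths \cite{SSV} and of popular differences \cite{Tao}.

\begin{lemma}\label{lem:bsg}
Let $\Gamma\subset\Z^2$ have $\ges N^2$ elements. Let $U,V,W$ be the sets of
values of $u$, $v$, $u+v$ for $(u,v)\in\Gamma$, and suppose that each has
$\les N$ elements. Then there is $S\subset U$ with
\[
 \#S\ges N,\qquad\#(5S-4S)\les N.
\]
\end{lemma}

\begin{proof}
Since $\Gamma\subset U\times V$, we have $\#U,\#V\ges N$. Apply
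Lemma~\ref{lem:drc} to $\Gamma$ with the uniform measures, obtaining $X$ and
$Y$. Given $x,x'\in X$, choose any $x''\in X$, a common neighbour $y$ of
$x,x''$, and a common neighbour $y'$ of $x'',x'$. There are $\ges N^3$ choices,
and each gives a different representation
\[
 x-x'=(x+y)-(x''+y)+(x''+y')-(x'+y')
\]
by four elements of $W$. Thus $\#(X-X)\les N^4/N^3=N$.

Let $D$ be the set of integers with at least $(\#X)^2/(2\#(X-X))\ges N$
representations as a difference of two elements of $X$. At least half of the
pairs in $X^2$ have their difference in $D$. So there is $x_0\in X$ for which
$S:=X\cap(x_0+D)$ has at least $\#X/2\ges N$ elements. Since $D=-D$, we have
$5S-4S\subset x_0+9D$.

Fix an element $d_1+\dots+d_9$ of $9D$, with $d_i\in D$. There are $\ges N^9$
ways to write $d_i=x_i-x_i'$ with $x_i,x_i'\in X$ for all $i$. Each gives a
representation
\[
 d_1+\dots+d_9=(x_1-x_0)+(x_2-x_1')+\dots+(x_9-x_8')+(x_0-x_9')
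\]
by ten elements of $X-X$. These representations are different, because the
summands determine $x_1,x_1',x_2,x_2',\dots$ in turn. Hence
$\#(9D)\les N^{10}/N^9=N$.
\end{proof}

\subsection{The mediant argument}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Suppose that $\sigma^{\otimes2}(G)>\delta^\varepsilon$, and let $X,Y\subset A$
be given by Lemma~\ref{lem:drc}. By \eqref{eq:frostman}, both sets have diameter
$\ges1$. The hypotheses are symmetric in $x$ and $y$, so we may assume that
$\diam X\le\diam Y$. Call a pair $(s,t)$ \emph{admissible} if
\[
 s\in2X-2X,\qquad t\in2Y-2Y,\qquad0\le s\le t,\qquad t\ne0.
\]
In that case $\delta\le t\le2$, and we put
\[
 Q_{s,t}:=\{(x,x',y,y')\in X^2\times Y^2:|t(x-x')-s(y-y')|\le\delta\}.
\]

\emph{Step 1: many collisions.}
We claim that every admissible pair satisfies
\begin{equation}\label{eq:collisions}
 \sigma^{\otimes4}(Q_{s,t})\ges(\delta/t)^\alpha.
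\end{equation}
Write $s=\sum_{i=1}^4(-1)^ix_i$ and $t=\sum_{i=1}^4(-1)^iy_i$ with $x_i\in X$
and $y_i\in Y$. Let $X'\subset X$ be the set of common neighbours of the $y_i$
in $X$, and let $Y'\subset Y$ be the set of common neighbours of the $x_i$ in
$Y$. Both have measure $\ges1$. For $(x,y)\in X'\times Y'$,
\[
 \sum_{i=1}^4(-1)^i\bigl(g(x,y_i)-g(x_i,y)\bigr)=a(tx-sy)+c,
\]
where $c$ does not depend on $(x,y)$. All eight pairs on the left belong to $G$,
so the sum is within $4\delta$ of $\delta n$ for some $n\in4S-4S$. Since
$|tx-sy|\le t$, the integer $n$ lies in a fixed interval of length
$2|a|t/\delta+8$. By \eqref{eq:sparse}, it has $\les(t/\delta)^\alpha$ possible
values, and each of them determines $tx-sy$ to within $4\delta/|a|$.

We can therefore partition $X'\times Y'$ into $\les(t/\delta)^\alpha$ classes,
on each of which $tx-sy$ varies by at most $\delta$. Two points $(x,y)$ and
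$(x',y')$ of the same class give an element of $Q_{s,t}$. The Cauchy--Schwarz
inequality now yields \eqref{eq:collisions}.

\emph{Step 2: from collisions to slopes.}
Given $x',y,y'$, membership in $Q_{s,t}$ confines $x$ to an interval of length
$2\delta/t$. So, by \eqref{eq:frostman}, for every $\rho\ge\delta$ the part of
$Q_{s,t}$ on which $|y-y'|<\rho$ has measure $\les\rho^\alpha(\delta/t)^\alpha$.
In view of \eqref{eq:collisions}, we can fix $\rho\ges1$, independent of
$(s,t)$, for which this part carries at most half of the measure of $Q_{s,t}$.
We also require $\rho\le\diam Y$. Exchanging $(x,y)$ with $(x',y')$ preserves
$Q_{s,t}$, so at least a quarter of its measure lies where $y-y'\ge\rho$.

Consider the slope map
\[
 (x,x',y,y')\longmapsto\frac{x-x'}{y-y'}
 \qquad\text{on }\{(x,x',y,y')\in X^2\times Y^2:y-y'\ge\rho\}.
\]
Let $R$ be its image, and let $\lambda$ be the pushforward of the restriction of
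$\sigma^{\otimes4}$ to its domain. Thus $\lambda$ is a measure of mass at most
one on the finite set $R$. Dividing the inequality that defines $Q_{s,t}$ by
$t(y-y')$, we find that every admissible pair satisfies
\begin{equation}\label{eq:heavy}
 \lambda\Bigl(\Bigl[\frac st-\frac\delta{\rho t},\,
 \frac st+\frac\delta{\rho t}\Bigr]\Bigr)\ges\delta^\alpha.
\end{equation}

\emph{Step 3: consecutive slopes.}
The set $R$ contains $0$ and $r_0:=\diam X/\diam Y$, and $1\les r_0\le1$. Let
$r_1<r_2$ be consecutive elements of $R$ in $[0,r_0]$. Write $r_i=s_i/t_i$ with
$s_i\in X-X$, $t_i\in Y-Y$, and $t_i\ge\rho$. The pair
$(s,t):=(s_1+s_2,t_1+t_2)$ is admissible, and the mediant $s/t$ satisfies
\[
 \frac st-r_1=\frac{t_2}t(r_2-r_1),\qquad r_2-\frac st=\frac{t_1}t(r_2-r_1).
\]
Its distance from $R$ is therefore at least $\rho(r_2-r_1)/t$. By
\eqref{eq:heavy}, this distance is at most $\delta/(\rho t)$. Hence
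\[
 r_2-r_1\le h:=\delta/\rho^2.
\]
Also $\delta/(\rho t)\le h$, so for every $\xi\in[r_1,r_2]$ the interval in
\eqref{eq:heavy} is contained in $[\xi-2h,\xi+2h]$. The intervals $[r_1,r_2]$
cover $[0,r_0]$, and we obtain
\[
 \delta^\alpha\les r_0\delta^\alpha
 \les\int_0^{r_0}\lambda([\xi-2h,\xi+2h])\,d\xi\le4h\les\delta.
\]
Since $\alpha<1$, this is false when $\varepsilon$ is small enough in terms of
$\alpha$.
\end{proof}

\section{Proof of the main result (Theorem~\ref{thm:main})}\label{sec:main}

Let $\sigma$ be the image of $\mu$ under $x\mapsto\delta\lfloor x/\delta\rfloor$.
Since $\sigma(I)\le\mu(I+[0,\delta])$, condition \eqref{eq:frostman} holds as
soon as $\delta^{-\varepsilon}\ge C_\mu$. Put $F:=\lfloor f/\delta\rfloor$, and
define a probability measure on $\Z$ by
\[
 p(n):=\sigma^{\otimes3}\{w\in A^3:F(w)=n\}.
\]

\begin{lemma}\label{lem:reduction}
We have $\|\varphi_\delta*\nu\|_2^2\lesssim\delta^{-1}\sum_np(n)^2$.
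\end{lemma}

\begin{proof}
Rounding the three variables changes $f$ by $O(\delta)$, and
$\varphi(t)\lesssim(1+|t|)^{-2}$. Hence
\[
 \varphi_\delta*\nu(t)\lesssim\delta^{-1}\sum_np(n)(1+|t/\delta-n|)^{-2}.
\]
By Cauchy--Schwarz, the square of the right side is
$\lesssim\delta^{-2}\sum_np(n)^2(1+|t/\delta-n|)^{-2}$. Now integrate in $t$.
\end{proof}

\subsection{Two consequences of non-degeneracy}

Both lemmas below have counterparts in \cite{LPS}; we give shorter proofs.

\begin{lemma}\label{lem:J}
After a permutation of the variables, the constants $a:=f_{xy}$ and $b:=f_{xz}$
satisfy
\[
 a\ne0,\qquad J:=af_z-bf_y\not\equiv0.
\]
Moreover, $J$ is an affine function of $(y,z)$ alone.
\end{lemma}

\begin{proof}
Put $c:=f_{yz}$, and suppose that $af_z\equiv bf_y\equiv cf_x$. None of
$f_x,f_y,f_z$ is the zero polynomial, so either $a=b=c=0$ or $abc\ne0$. In the
first case $f$ is a sum of polynomials in one variable. In the second,
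$\nabla f$ is everywhere a multiple of $(1/c,1/b,1/a)$, so $f$ is a polynomial
in $x/c+y/b+z/a$. Both cases are excluded. After a permutation we thus have
$af_z\not\equiv bf_y$, and after exchanging $y$ and $z$ if necessary, $a\ne0$.
Finally, $J_x=ab-ba=0$.
\end{proof}

Permuting the variables does not change $p$, so we adopt this normalization. We
also note that if $L\not\equiv0$ is an affine function on $\R^2$ depending only
on $f$, then
\begin{equation}\label{eq:strip}
 \sigma^{\otimes2}\{|L|\le s\}\les s^\alpha\qquad(s\ge\delta).
\end{equation}
For nonconstant $L$ this follows from \eqref{eq:frostman} by fixing one
variable. For constant $L$ the set is empty unless $s\ge|L|$.

\begin{lemma}\label{lem:trivial}
For every interval $I$, we have $p(I)\les\delta^\alpha(|I|+1)^\alpha$.
\end{lemma}

\begin{proof}
There is a line $\Lambda\subset\R^3$ such that
$\operatorname{dist}(w,\Lambda)\lesssim|\nabla f(w)|$ on $[0,1]^3$. Indeed, if
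$f$ has no critical point, any line will do. If $w_0$ is a critical point, then
$f(w)-f(w_0)$ is a quadratic form in $w-w_0$, and its rank is at least two by
non-degeneracy. We select two nonzero eigenvalues of the form, and take
$\Lambda$ through $w_0$ along the remaining principal axis.

The condition $F\in I$ confines $f$ to an interval of length
$r:=\delta(|I|+1)$. We bound the measure of the points with $F\in I$ at which
$|f_x|\ge\max\{|f_y|,|f_z|\}$; the other two cases are treated in the same way.
The projection of $\Lambda$ to the $(y,z)$-plane lies in a line $\{L=0\}$, so
$|L(y,z)|\lesssim|f_x|$ at these points. By \eqref{eq:strip}, those with
$|f_x|\le r$ have measure $\les r^\alpha$.

The rest fall into $O(\log(1/\delta))$ dyadic classes $s<|f_x|\le2s$, with
$r\le s\lesssim1$. In such a class, $(y,z)$ lies in a set of measure
$\les s^\alpha$, again by \eqref{eq:strip}. For fixed $(y,z)$, each of the sets
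$\{x:f_x>s\}$ and $\{x:f_x<-s\}$ is an interval, so $x$ is confined to two
intervals of length $r/s\gtrsim\delta$. Each class thus has measure
$\les s^\alpha(r/s)^\alpha=r^\alpha$.
\end{proof}

\subsection{Three slices}

We next show that a small set carrying much of $p$ has additive structure.

\begin{lemma}\label{lem:slices}
Let $B\subset\Z$ satisfy $\#B\les N$ and $p(B)\ges1$. Then there is
$S\subset B$ with $\#S\ges N$ and $\#(5S-4S)\les N$.
\end{lemma}

\begin{proof}
By Jensen's inequality in $(y,z)$, the tuples $(x_1,x_2,x_3,y,z)\in A^5$ with
$F(x_i,y,z)\in B$ for $i=1,2,3$ have measure at least $p(B)^3\ges1$. For
$\rho\ge\delta$, the tuples with $|J(y,z)|<\rho$, or with $|x_i-x_j|<\rho$ for
some $i\ne j$, have measure $\les\rho^\alpha$ by \eqref{eq:strip}. For a
suitable $\rho\ges1$ we can discard the latter and keep half of the former.
Hence there are $\rho$-separated points $x_1,x_2,x_3\in A$ and a set
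$E\subset A^2$, with $\sigma^{\otimes2}(E)\ges1$, on which
\[
 F(x_i,y,z)\in B\quad(i=1,2,3),\qquad|J(y,z)|\ge\rho.
\]
Keeping at least half of the measure, we may assume that $J$ has constant sign
on $E$.

Put $h_i(y,z):=f(x_i,y,z)$ and $\theta:=(x_3-x_1)/(x_2-x_3)$. Then
$\rho\le|\theta|\le\rho^{-1}$ and $x_1+\theta x_2=(1+\theta)x_3$. Apart from a
constant multiple of $x^2$, the polynomial $f$ is affine in $x$. Therefore
\[
 h_1+\theta h_2=(1+\theta)h_3+\text{constant}.
\]
Each $h_i(E)$ is covered by $\#B$ intervals of length $\delta$. It follows that
each of $u$, $v$, $u+v$ takes $\les N$ values on the set
\[
 \Gamma:=\bigl\{\bigl(\lfloor h_1(q)/\delta\rfloor,
 \lfloor\theta h_2(q)/\delta\rfloor\bigr):q\in E\bigr\},
\]
and that the values of $u$ lie in $B$. By Lemma~\ref{lem:bsg}, it remains to
show that $\#\Gamma\ges N^2$.

Let $\Phi:=(h_1,\theta h_2)$. The entries of $D\Phi$ are $\les1$ in absolute
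value on $[0,1]^2$. Since $\nabla h_2=\nabla h_1+(x_2-x_1)(a,b)$, we have
$\det D\Phi=\theta(x_1-x_2)J$. As $\Phi$ is quadratic,
\[
 \Phi(q)-\Phi(q')=D\Phi\Bigl(\frac{q+q'}2\Bigr)(q-q').
\]
If $q,q'\in E$, then $|J|\ge\rho$ at their midpoint, because $J$ is affine and
has constant sign on $E$. The determinant there is at least $\rho^3$ in absolute
value, so $|q-q'|\les|\Phi(q)-\Phi(q')|$. The points of $E$ that give any one
element of $\Gamma$ thus form a set of diameter $\les\delta$, which has measure
$\les N^{-2}$ by \eqref{eq:frostman}. Hence $\#\Gamma\ges N^2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, it is enough to prove that
$\sum_np(n)^2\le\delta^{\alpha+\varepsilon}$. Suppose not, and let
\[
 B:=\{n\in\Z:p(n)\ge\tfrac12\delta^{\alpha+\varepsilon}\}.
\]
Clearly $\#B\les N$. The integers outside $B$ contribute at most
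$\frac12\delta^{\alpha+\varepsilon}$ to the sum, so Lemma~\ref{lem:trivial}
gives
\[
 \tfrac12\delta^{\alpha+\varepsilon}\le\sum_{n\in B}p(n)^2\les\delta^\alpha p(B).
\]
Thus $p(B)\ges1$. Let $S\subset B$ be given by Lemma~\ref{lem:slices}.

For every interval $I$, Lemma~\ref{lem:trivial} and the definition of $B$ give
$\#(S\cap I)\les(|I|+1)^\alpha$. Count the pairs in
$((4S-4S)\cap I)\times S$ according to their sum $m\in5S-4S$. Each $m$ arises
from at most $\#(S\cap(m-I))$ pairs, so
\begin{equation}\label{eq:final1}
 \#\bigl((4S-4S)\cap I\bigr)
 \le\frac{\#(5S-4S)}{\#S}\,\max_m\#\bigl(S\cap(m-I)\bigr)\les(|I|+1)^\alpha.
\end{equation}
On the other hand, $p(S)\ge\frac12\delta^{\alpha+\varepsilon}\#S\ges1$. Hence
there is $z_0\in A$ such that
\begin{equation}\label{eq:final2}
 \sigma^{\otimes2}\{(x,y):\lfloor f(x,y,z_0)/\delta\rfloor\in S\}\ges1.
\end{equation}
The function $f(x,y,z_0)$ has the form $axy+g_1(x)+g_2(y)$, with $a\ne0$ by
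Lemma~\ref{lem:J}.

Let $\varepsilon_1=\varepsilon_1(\alpha)$ be the exponent furnished by
Theorem~\ref{thm:sp}. Choose $\varepsilon\le\varepsilon_1$, depending only on
$\alpha$, so small that the exponents $\eta$ implicit in \eqref{eq:final1} and
\eqref{eq:final2} are less than $\varepsilon_1$. For all sufficiently small
$\delta$, these two estimates contradict Theorem~\ref{thm:sp}.
\end{proof}

\section{A concluding remark}\label{sec:remark}

The analogue of Theorem~\ref{thm:main} over $\mathbb C$ is false. Lebesgue
measure on $[0,1]\subset\mathbb C$ is $1$-Frostman in a space of dimension two,
and $x+yz$ maps its threefold product into $\R$, so there is no gain in
dimension. Every proof must therefore use a property of $\R$ that $\mathbb C$
lacks. Here that property is the ordering, which enters in Step~3 of the proof
of Theorem~\ref{thm:sp} through the choice of consecutive slopes. The last line
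of that step is also where the hypothesis $\alpha<1$ is needed.

\end{document}
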